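\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\G{\Gamma}
\def\g{\gamma}
\def\E{\mathcal E}
\def\FP{{\rm FP}}
\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\Sol{{\rm Sol}}
\def\Mod{{\rm Mod}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\var{{\rm var}}

\title{Equations over subgroups of direct products of limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to finite index, which finitely presented residually free
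groups have a solvable Diophantine problem. Modulo its centre, such a group is a
subdirect product of limit groups, and it intersects each factor in a normal
subgroup with virtually nilpotent quotient. The Diophantine problem is solvable
in a subgroup of finite index if and only if all of these quotients are virtually
cyclic. In particular it is solvable in the groups of Stallings and Bieri. The
main step is to prove that equations over a free group, or any toral relatively
hyperbolic group, can be solved subject to linear conditions on the values of one
homomorphism to $\Z$.
\end{abstract}

A direct product of free groups has two quite different kinds of finitely
presented subgroup. There are the virtual direct products, which are the only ones
when there are two factors \cite{BR}, and there are exotic groups such as those of
Stallings \cite{St} and Bieri \cite{Bi}. Bridson and Howie \cite{BH} showed that
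homological finiteness separates the two kinds in any product of elementarily free
groups. With Miller and Short they extended this to products of limit groups
\cite{BHMS1}, and went on to develop a structure theory for all finitely presented
residually free groups \cite{BHMS2}. The finiteness properties of these groups are
now well understood; see \cite{CS}.

Limit groups owe their place in this theory to the study of equations. The
{\em Diophantine problem} for a finitely generated group $G$ asks for an algorithm
that decides whether a finite system of equations with coefficients in $G$ has a
solution in $G$. It was solved for free groups by Makanin \cite{Mak}, for
torsion-free hyperbolic groups by Rips and Sela \cite{RS}, and for limit groups by
Dahmani \cite{D2}; so it is solvable in direct products of such groups. One special
case, the multiple conjugacy problem, is solvable in every finitely presented
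residually free group \cite{BHMS2}. Our purpose is to find out what happens for
arbitrary systems of equations.

Let $S$ be a finitely presented residually free group with centre $Z$. Then $S/Z$
embeds canonically as a subdirect product of non-abelian limit groups
$\G_1,\dots,\G_n$. If $L_i$ is its intersection with $\G_i$, then $Q_i=\G_i/L_i$ is
virtually nilpotent. We write $h(S)$ for the largest of the Hirsch lengths of the
$Q_i$, with $h(S)=0$ if $S$ is abelian. Thus $h(S)=0$ exactly when $S$ is virtually a
direct product of limit groups. Our main theorem shows that the boundary of
solvability lies one step further on.

\begin{theorem}\label{t:main}
Let $S$ be a finitely presented residually free group.
\begin{enumerate}
\item[(1)] If $h(S)\le 1$, then $S$ has a subgroup of finite index in which the
Diophantine problem is solvable. If $Z=1$ and each $Q_i$ is abelian of rank at most
$1$, then it is solvable in $S$ itself.
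\item[(2)] If $h(S)\ge 2$, then the Diophantine problem is unsolvable in every
subgroup of finite index in $S$.
\end{enumerate}
\end{theorem}

Part (1) applies to the Stallings--Bieri groups, the kernels of the maps
$F_2\times\dots\times F_2\to\Z$ that send each basis element to $1$. Part (2)
applies to the kernel of a map $F_2\times F_2\times F_2\to\Z^2$ that is onto on each
factor, and to the K\"ahler groups constructed in \cite{DPS}.

For elementary theories, the boundary is the same as the homological one.

\begin{theorem}\label{t:theory}
If $h(S)\ge1$, then every subgroup of finite index in $S$ interprets the ring $\Z$
(with parameters), so its elementary theory is undecidable and unstable.
Consequently, a finitely presented subgroup of a direct product of $n$ elementarily
free groups is of type $\FP_n(\Q)$ if and only if it has a subgroup of finite index
whose elementary theory is stable.
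\end{theorem}

The substance of Theorem \ref{t:main} is in part (1), which rests on a result about
the individual factors. A group is {\em toral} if it is torsion-free and hyperbolic
relative to a finite, possibly empty, family of finitely generated abelian
subgroups. Torsion-free hyperbolic groups and limit groups are toral. We write
$\Sol(\E)\subset G^k$ for the set of solutions of a system $\E$ of equations in $k$
unknowns over $G$.

\begin{theorem}\label{t:char}
Let $G$ be a toral group, let $A$ be a finitely generated abelian group of rank at
most $1$, and let $\phi:G\to A$ be a homomorphism. There is an algorithm that, given
a finite system $\E$ over $G$, constructs a positive existential formula in the
language of addition and divisibility that defines $\phi(\Sol(\E))\subset A^k$.

Hence one can decide whether $\E$ has a solution whose image under $\phi$ satisfies a
given system of linear equations (and, if $A=\Z$, inequalities).
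\end{theorem}

This appears to be new even when $G$ is free and $\phi$ is the exponent sum of one
letter. It is an analogue for groups of the long-standing problem of solving word
equations with length constraints. B\"uchi and Senger \cite{BS} proved that word
equations become undecidable if one may count two letters separately. Ciobanu and
Garreta \cite{CG} carried this idea over to groups: they showed that equations with
constraints in the abelianisation are undecidable over non-elementary hyperbolic
groups with first Betti number $b_1\ge2$, and decidable when $b_1=0$. (See
\cite{CGL} for recent work on free-by-cyclic groups.) Our proof of Theorem
\ref{t:main}(2) adapts their argument, and Theorem \ref{t:char} settles the remaining
case for torsion-free groups.

\begin{cor}\label{c:ab}
Let $G$ be a non-abelian toral group. Systems of equations over $G$, together with
linear conditions on the images of the unknowns in $H_1(G,\Z)$, are decidable if and
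only if $b_1(G)\le1$.
\end{cor}

Theorem \ref{t:char} also solves the Diophantine problem in the kernel of any map from
a torsion-free hyperbolic group to $\Z$. This covers the non-hyperbolic subgroups of
hyperbolic groups found in \cite{Br} and \cite{IMM}.

The idea behind Theorem \ref{t:char} is the following. Solutions of equations over a
free group are built by composing modular automorphisms of limit groups. The $m$-th
power of a Dehn twist in an element $z$ changes a character $\chi$ by $m\chi(z)$
times a fixed class, and as $m$ varies this is a divisibility condition. An
automorphism may involve arbitrarily many twists, but we show that on homology a
bounded number of powers of twists suffices, provided that one treats each copy of
$\SL_2(\Z)$ as a single step. These steps are governed by greatest common divisors.
We can then appeal to the theorem of Bel'tyukov and Lipshitz, which Lin and Majumdar
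\cite{LM} used earlier for a class of quadratic word equations with length
constraints.

We have not been able to remove the passage to a subgroup of finite index from
Theorem \ref{t:main}(1) in general, and we do not treat inequations; see Remark
\ref{r:limits}.

Section \ref{s:lg} collects what we need from the theory of limit groups, and Section
\ref{s:div} concerns sets defined by divisibility. In Section \ref{s:mod} we analyse
the action of modular groups on homology. Theorem \ref{t:char} is proved in Section
\ref{s:char}, and the remaining results in Section \ref{s:main}.

\section{Limit Groups}\label{s:lg}

A {\em limit group} is a finitely generated, fully residually free group. Finitely
generated subgroups of limit groups are limit groups, and limit groups are toral
\cite{D1}.

\subsection{Subdirect products}

A subgroup of a direct product is a {\em full subdirect product} if it projects onto
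each factor and meets each factor non-trivially.

\begin{theorem}{\rm (\cite[Theorem A]{BHMS2})}\label{t:bhms}
Let $S$ be a finitely presented residually free group. Its centre $Z$ injects into
$H_1(S,\Z)/{\rm torsion}$. The group $S/Z$ is a full subdirect product of non-abelian
limit groups $\G_1,\dots,\G_n$, in an essentially unique way, and each of the
quotients $Q_i=\G_i/L_i$ is virtually nilpotent.
\end{theorem}

\begin{remark}\label{r:fi}
{\rm Let $S'\subset S/Z$ have finite index, let $\G_i'$ be its projection to $\G_i$, and
let $L_i'=S'\cap\G_i$. Then $S'$ is a full subdirect product of the non-abelian limit
groups $\G_i'$. The map $\G_i'/L_i'\to Q_i$ has finite kernel and image of finite
index. So $\G_i'/L_i'$ is virtually nilpotent, with the same Hirsch length as $Q_i$.}
\end{remark}

\subsection{Centralisers}

In a toral group, the centraliser $C(g)$ of an element $g\ne1$ is a malnormal, maximal
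abelian subgroup. It is either cyclic or conjugate to a peripheral subgroup.

\begin{lemma}\label{l:cent}
Let $\G$ be a non-abelian toral group and let $L\neq1$ be a normal subgroup.
\begin{enumerate}
\item[(1)] If $u,g\in\G$ do not commute, then $u^ng$ has cyclic centraliser for all but
finitely many $n\in\Z$.
\item[(2)] $L$ is non-abelian, and no element $g\neq1$ centralises $L$.
\item[(3)] If $g\notin L$, then $Lg$ contains an element with cyclic centraliser.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Corollary 1.7]{O} we may assume that $C(u)$ is a peripheral subgroup. By
\cite[Lemma 4.4]{O}, only finitely many elements of the coset $gC(u)$ are conjugate
into peripheral subgroups. This proves (1). Malnormality implies that $L$ does not lie
in any $C(g)$, which gives (2). For (3), apply (1) with $u\in L$.
\end{proof}

\subsection{Makanin--Razborov diagrams}

Let $F$ be a non-abelian free group of finite rank. An {\em $F$-group} is a group with
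a homomorphism from $F$, and an {\em $F$-map} is a homomorphism compatible with this
structure. The solutions of a system $\E$ over $F$ correspond to the $F$-maps from
$L_\E=\<F,x_1,\dots,x_k\mid\E\>$ to $F$.

Suppose that a finitely presented $F$-group $L$ is the fundamental group of a finite
graph of groups with abelian (possibly trivial) edge groups. Suppose too that some
vertices are designated {\em abelian} and some are designated {\em surface vertices},
and that $F$ maps into a vertex group of neither type. An abelian vertex group is free
abelian of finite rank. A surface vertex group is the fundamental group of a compact
surface, and the incident edge groups lie in boundary subgroups or are trivial. A {\em
modular group} of $L$ is the group of $F$-automorphisms generated by:
\begin{enumerate}
\item[(i)] finitely many Dehn twists along edges, each by an elliptic element that
centralises the edge group;
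\item[(ii)] for each abelian vertex, the natural extensions of the automorphisms of the
vertex group that fix the incident edge groups pointwise;
\item[(iii)] for each surface vertex, the natural extensions of the automorphisms
induced by homeomorphisms that fix the boundary pointwise (or fix a disc, if the
surface is closed).
\end{enumerate}

The following description of solution sets originates with Razborov \cite{R} and was
developed by Kharlampovich and Myasnikov \cite{KM1} and by Sela \cite{S1}. For the
effective construction, including that of the splittings, see \cite{KM2}.

\begin{theorem}\label{t:MR}
There is an algorithm that, given a finite system $\E$ over $F$, either reports that
it has no solution or constructs a finite rooted tree with the following data.
\begin{itemize}
\item Each vertex $v$ has a finitely presented $F$-group $L_v$ and a modular group
$M_v$ of $L_v$. At the root, $L_v=L_\E$ and $M_v=1$. At each leaf, $L_v=F*F(Y_v)$ for
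a finite set $Y_v$.
\item Each edge from a vertex $v$ to a child $w$ has an $F$-map $\pi_w:L_v\to L_w$.
\end{itemize}
The $F$-maps $L_\E\to F$ are exactly the compositions
$$f\circ\pi_{v_r}\circ\alpha_{r-1}\circ\dots\circ\pi_{v_2}\circ\alpha_1\circ\pi_{v_1},$$
where $v_0,\dots,v_r$ is a path from the root to a leaf, $\alpha_i\in M_{v_i}$, and
$f:L_{v_r}\to F$ is an arbitrary $F$-map.
\end{theorem}

Conventions for modular groups vary a little. This is immaterial: the conclusion
survives if one enlarges $M_v$ by further $F$-automorphisms, or if one passes to a
subgroup of finite index and absorbs coset representatives into the maps $\pi_w$.

\subsection{Canonical representatives}

The next theorem is the reduction by which Rips and Sela \cite{RS} and Dahmani
\cite[\S3]{D2} solve equations over hyperbolic and toral groups respectively.

\begin{theorem}\label{t:canon}
Let $G$ be a toral group with finite generating set $X$ and peripheral subgroups
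$P_1,\dots,P_l$, and let $\pi:\tilde G=F(X)*P_1*\dots*P_l\to G$ be the natural map.
There is an algorithm that, given a finite system $\E$ over $G$ in unknowns
$x_1,\dots,x_k$, constructs finitely many finite systems over $\tilde G$, in the $x_i$
and further unknowns, with the following property: $\Sol(\E)$ is the set of tuples
$(\pi(x_1),\dots,\pi(x_k))$ arising from the solutions of these systems.
\end{theorem}

\section{Addition and divisibility}\label{s:div}

\begin{definition}
A subset of $\Z^k$ is a {\em $D$-set} if it is defined by a formula built, using
$\wedge$, $\vee$ and $\exists$, from conditions $\ell=\ell'$ and $\ell\mid\ell'$, where
$\ell,\ell'$ are affine forms with integer coefficients. A subset of a finitely
generated abelian group $B$ is a $D$-set if its preimage under an epimorphism
$\Z^k\to B$ is one.
\end{definition}

Here $0\mid y$ means $y=0$. The definition does not depend on the epimorphism. Cosets
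of subgroups are $D$-sets. The class of $D$-sets is closed under finite unions,
intersections and products, and under images and preimages by homomorphisms. All of
these operations are effective on defining formulae.

\begin{theorem}{\rm (Bel'tyukov \cite{Be}, Lipshitz \cite{L})}\label{t:BL}
The existential theory of $(\Z;+,0,1,<,\mid\,)$ is decidable. In particular one can
decide whether a given $D$-set is empty.
\end{theorem}

From now until the end of Section \ref{s:char}, $A$ is a finitely generated abelian
group of rank at most $1$. The rank enters the proof only through the next lemma.

\begin{lemma}\label{l:basic}
The sets $\{(x,y)\in A^2 : y\in\<x\>\}$ and
$\{(v,v')\in A^2\times A^2 : v'\in\SL_2(\Z)v\}$ are $D$-sets.
\end{lemma}

\begin{proof}
This is clear if $A$ is finite, so let $A=\Z\times T$ with $|T|=N$, and write $x_0$ for
the $\Z$-component of $x$. Then $y\in\<x\>$ if and only if, for some $0\le r<N$, the
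element $y-rx$ has trivial $T$-component and $Nx_0\mid y_0-rx_0$.

The principal congruence subgroup $\G(N)\subset\SL_2(\Z)$ has finite index and acts
trivially on $T^2$. So for the second assertion it is enough to treat the orbits of
$\G(N)$ on $\Z^2$. We claim that $v,v'\in\Z^2$ lie in the same orbit if and only if
there is an integer $d$ such that the entries of $v$ and the entries of $v'$ both
generate the ideal $d\Z$, and $v'\equiv v$ modulo $Nd$.

Necessity is clear. For sufficiency we may assume $d\ne0$, divide by $d$, and use the
normality of $\G(N)$ to assume that $v=(1,0)$. Complete $v'$ to a matrix in $\SL_2(\Z)$
with second column $(r,s)$. Subtracting $r$ times the first column from the second
gives a matrix in $\G(N)$ that carries $v$ to $v'$. This proves the claim.

Finally, $p$ and $q$ generate $d\Z$ if and only if $d\mid p$, $d\mid q$, and $d=u+u'$
for some $u,u'$ with $p\mid u$ and $q\mid u'$.
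\end{proof}

Let $H$ be a finitely generated abelian group. A {\em transvection} of $H$ is an
automorphism $x\mapsto x+f(x)z$, where $z\in H$, $f\in\Hom(H,\Z)$ and $f(z)=0$. A {\em
planar group} is a copy of $\SL_2(\Z)$ that acts in the standard way on the first
summand of a decomposition $H=\Z^2\oplus H'$ and trivially on the second.

\begin{definition}
A subset of $\Aut(H)$ is {\em tame} if it is a finite union of finite products
$E_1E_2\cdots E_r$, in which each $E_i$ is a single element, a cyclic group generated
by a transvection, or a planar group.
\end{definition}

Finite unions and finite products of tame sets are tame. So is an abelian group
generated by finitely many transvections.

\begin{lemma}\label{l:tame}
If $E\subset\Aut(H)$ is tame, then
$$\{(\chi,\chi\circ\alpha):\chi\in\Hom(H,A),\ \alpha\in E\}$$
is a $D$-set, which can be computed from a tame description of $E$.
\end{lemma}

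\begin{proof}
Unions and products of subsets of $\Aut(H)$ correspond to unions and compositions of
relations, so we need only consider the three basic cases. A single element gives the
graph of a homomorphism. If $\tau(x)=x+f(x)z$, then
$\chi\tau^m(x)=\chi(x)+f(x)\,m\chi(z)$. Hence $\chi'\in\chi\circ\<\tau\>$ if and only if
$\chi'=\chi+f\cdot y$ for some $y\in\<\chi(z)\>$. This case and the planar case
therefore follow from Lemma \ref{l:basic}.
\end{proof}

\begin{lemma}\label{l:index}
If a group $\Lambda\subset\Aut(H)$ is a product $\<t_1\>\cdots\<t_r\>$ with each $t_i$ a
transvection, then any subgroup $\Lambda'$ of finite index is tame, and no planar
factors are needed.
\end{lemma}

\begin{proof}
Let $N$ be the index of the normal core of $\Lambda'$. Write each power of $t_i$ as
$t_i^{Nq}t_i^{s}$ with $0\le s<N$, and move the factors $t_i^s$ to the right. This
expresses $\Lambda$ as a finite union of sets $\<u_1\>\cdots\<u_r\>g$, where $u_i$ is a
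conjugate of $t_i^N$. Each $u_i$ is a transvection and lies in $\Lambda'$. So $\Lambda'$
is the union of those sets for which $g\in\Lambda'$.
\end{proof}

\section{Modular groups act tamely}\label{s:mod}

Homology is taken with integer coefficients in this section. Our goal is:

\begin{prop}\label{p:mod}
If $M$ is a modular group of $L$, then the image of $M$ in $\Aut(H_1(L))$ is tame. A
tame description can be computed from the data defining $M$.
\end{prop}

\subsection{Surfaces}

Let $Y$ be a connected complex with $H=H_1(Y)$ finitely generated. Let $\Sigma\subset Y$
be a compact connected surface with non-empty boundary that meets the closure of its
complement only in $\partial\Sigma$. We write $\Mod(\Sigma)$ for the group of isotopy
classes of homeomorphisms fixing $\partial\Sigma$ pointwise. These extend to $Y$ by the
identity, and we write $M(\Sigma)$ for the resulting subgroup of $\Aut(H)$.

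Let $i:H_1(\Sigma)\to H$ and $j:H\to H_1(\Sigma,\partial\Sigma)$ be the maps given by
inclusion and excision. A mapping class $g$ has a {\em variation}
$\var_g:H_1(\Sigma,\partial\Sigma)\to H_1(\Sigma)$, defined on relative cycles by
$c\mapsto g(c)-c$. The action of $g$ on $H$ is
\begin{equation}\label{e:var}
1+i\circ\var_g\circ j .
\end{equation}
The Dehn twist in a two-sided simple closed curve $c$ has variation $f_c(\cdot)[c]$,
where $f_c$ counts signed crossings of $c$. So it acts on $H$ as a transvection.

\begin{lemma}\label{l:or}
If $\Sigma$ is orientable and $\partial\Sigma$ is connected, then $M(\Sigma)$ is tame. If
the genus is $1$, it is a planar group.
\end{lemma}

\begin{proof}
Here $ji$ is an isomorphism, so $H=H_1(\Sigma)\oplus\ker j$. The group $M(\Sigma)$ acts
trivially on the second summand and as $\Sp_{2g}(\Z)$ on the first, where $g$ is the
genus \cite[Chapter 6]{FM}. Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$. The copy
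of $\SL_2(\Z)$ acting on $\<a_r,b_r\>$ is planar, so we may assume $g\ge2$. Let
$t_u(x)=x+(u\cdot x)u$. If $u\cdot v=0$, then the map
$$e_{u,v}(x)=x+(u\cdot x)v+(v\cdot x)u$$
is the product of the commuting transvections $t_{u+v},t_u^{-1},t_v^{-1}$. So its powers
lie in a tame subset of $M(\Sigma)$.

First we find a tame set whose elements suffice to move any vector into $\Z a_1$. The
planar groups bring the vector to the form $\sum d_ra_r$. The map $e_{b_1,b_2}$ sends
$d_1a_1+d_2a_2$ to $(d_1a_1\pm d_2b_1)+(d_2a_2\pm d_1b_2)$. The planar groups take this
to $d(a_1+a_2)$ with $d=\gcd(d_1,d_2)$, and a fixed element of $\Sp_4(\Z)$ takes that to
$da_1$. Now repeat with $a_3,\dots,a_g$ in place of $a_2$.

Given $\g\in\Sp_{2g}(\Z)$, we can therefore multiply on the left by an element of a fixed
tame set to arrange that $\g a_1=a_1$. Then $\g b_1=b_1+ma_1+w$, with $w$ in the span of
the other basis vectors. By the previous paragraph, applied in that span, we can make $w$
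a multiple of $a_2$. Powers of $e_{a_1,a_2}$ and $t_{a_1}$ then remove $w$ and $ma_1$. Now
$\g\in\Sp_{2g-2}(\Z)$. Since inverses of tame sets are tame, induction completes the proof.
\end{proof}

\begin{lemma}\label{l:nonor}
If $\Sigma$ is non-orientable and $\partial\Sigma$ is connected, then $M(\Sigma)$ is tame.
\end{lemma}

\begin{proof}
Let $g$ be the number of cross-caps. Then $V=H_1(\Sigma)\cong\Z^g$, the boundary class is
$2s$ with $s$ primitive, and $H_1(\Sigma,\partial\Sigma)=V/\<2s\>$. Let $\Lambda$ be the
image of $\Mod(\Sigma)$ in $\GL(V)$; it fixes $s$. The variation of a mapping class is
determined by its action on $V$. So (\ref{e:var}) defines an epimorphism
$\Lambda\to M(\Sigma)$, and this takes transvections to transvections.

Let $\overline V=V/\<s\>\cong\Z^{g-1}$ and let $\Lambda_0$ be the kernel of
$\Lambda\to\GL(\overline V)$. It consists of transvections $x\mapsto x+f(x)s$ and is a
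subgroup of $\Hom(\overline V,\Z)$. So its image in $M(\Sigma)$ is tame. If $g\le2$ then
$\Lambda_0$ has finite index in $\Lambda$, and we are done.

If $g=3$, then $\Sigma$ contains a one-holed torus $T$. Crossing numbers with curves in
$T$ vanish on $s$, so $H_1(T)$ injects into $\overline V\cong\Z^2$. Hence the image of
$\Mod(T)$ in $\GL(\overline V)$ has finite index. Thus $M(\Sigma)$ is the product of the
image of $\Lambda_0$, the planar group $M(T)$, and a finite set.

Suppose that $g\ge4$. For the closed surface obtained by capping $\Sigma$, every
automorphism of the first homology that preserves the mod $2$ intersection form is
induced by a homeomorphism \cite{GP}. Since this surface is non-orientable, the
homeomorphism can be isotoped to fix a disc. So the image of $\Lambda$ in
$\GL(\overline V)$ has finite index. Next, take a two-sided non-separating curve $c$, and
a curve $c'$ such that $c$, $c'$ and $\partial\Sigma$ bound a pair of pants. The twist in
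$c'$ followed by the inverse twist in $c$ acts as $x\mapsto x\pm2f_c(x)s$, so
$\Lambda_0\neq1$. As $\Lambda_0$ is invariant under a subgroup of finite index in
$\GL(\overline V)$, it has finite index in $\Hom(\overline V,\Z)$.

It follows that $\Lambda$ has finite index in the stabiliser of $s$, which is
$\Z^{g-1}\rtimes\GL_{g-1}(\Z)$. Carter and Keller \cite{CK} proved that for $m\ge3$ every
element of $\SL_m(\Z)$ is a product of an explicitly bounded number of elementary
matrices. Hence $\Z^{g-1}\rtimes\SL_{g-1}(\Z)$ is a finite product of cyclic groups
generated by transvections of $V$, and Lemma \ref{l:index} shows that $M(\Sigma)$ is tame.

The construction is effective. There are only three cases with $g\le3$. For $g\ge4$, the
cosets of $\Lambda$ can be found by coset enumeration, starting from the standard
generators of $\Mod(\Sigma)$ \cite{K}.
\end{proof}

\begin{lemma}\label{l:surf}
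$M(\Sigma)$ is tame for every $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma_0\subset\Sigma$ be a subsurface with connected boundary and connected planar
complement. Form $\hat\Sigma$ by capping all but one of the boundary components of
$\Sigma$ with discs, and let $K$ be the kernel of $\Mod(\Sigma)\to\Mod(\hat\Sigma)$. Since
$\Mod(\Sigma_0)$ maps onto $\Mod(\hat\Sigma)$, we have $\Mod(\Sigma)=K\cdot\Mod(\Sigma_0)$.
By the previous lemmas, it is enough to show that the image $\overline K$ of $K$ lies in
a tame subset of $M(\Sigma)$.

Cap the boundary components one at a time. By the Birman exact sequence
(\cite[\S4.2]{FM}, \cite{K}), the kernel at each stage is generated by a boundary twist
and by pushes of the disc along orientation-preserving loops. These loops form a group
generated by finitely many simple loops. (If $x_r$ and $y_q$ are the standard loops
through the cross-caps and around the holes, one can take
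$x_r^2$, $x_1x_r$, $y_q$ and $x_1y_qx_1^{-1}$. In the orientable case take the standard
generators.) A push along a two-sided simple loop is a product of twists in disjoint
curves, and such a product lifts to one in $\Sigma$. Therefore $\overline K$ has an
explicit generating set $u_1,\dots,u_m$ in which each $u_r$ is a product of commuting
transvections belonging to $M(\Sigma)$. Each $\<u_r\>$ thus lies in a tame subset of
$M(\Sigma)$.

Let $W=i(H_1(\Sigma))$ and let $B\subset W$ be generated by the boundary classes. The
group $\overline K$ acts trivially on $H/W$, $W/B$ and $B$, so it is nilpotent of class at
most $2$. Hence each of its elements has the form
$$\prod_ru_r^{n_r}\prod_{r<q}[u_r^{n_{rq}},u_q],$$
and these lie in a tame subset of $M(\Sigma)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:mod}}

Realise the splitting of $L$ by a graph of spaces $Y$, and let $H=H_1(Y)=H_1(L)$. Let
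$H_0\subset H$ be generated by the images of the vertex groups, and let $\overline M$ be
the image of $M$ in $\Aut(H)$. For an abelian or surface vertex $v$, let $\overline M_v$
be the image of the corresponding automorphisms of type (ii) or (iii).

For a surface vertex, $\overline M_v$ is tame by Lemma \ref{l:surf}. (If the surface is
closed, apply the lemma to the complement of a disc containing the attaching points of
the edges.)

For an abelian vertex, write the vertex group as $P\oplus\Z^r$, where $P$ is the smallest
direct summand containing the incident edge groups. Then $H=\Z^r\oplus H'$, where $H'$ is
generated by $P$, the other vertex groups and the stable letters. The group
$\overline M_v$ is the image of $\Hom(\Z^r,P)\rtimes\GL_r(\Z)$ and acts trivially on $H'$.
The image of $\Hom(\Z^r,P)$ is abelian and generated by transvections. Using $r-1$ of the
coordinate copies of $\SL_2(\Z)$ we can bring the first column of any matrix in
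$\GL_r(\Z)$ to $(\pm1,0,\dots,0)$, and using $r-1$ more we can clear its first row. By
induction on $r$, the image of $\GL_r(\Z)$ is a finite product of planar groups and finite
sets. So $\overline M_v$ is tame in this case too.

If $\alpha\in\overline M_v$, then the image of $\alpha-1$ lies in the image of the vertex
group at $v$, and $\alpha-1$ kills the images of the other vertex groups. So for
$\beta\in\overline M_w$ with $w\ne v$ we have
$(\alpha-1)(\beta-1)=0=(\beta-1)(\alpha-1)$. Thus the groups $\overline M_v$ commute with
one another.

A twist of type (i), along an edge $e$ by an element $z$, acts as
$x\mapsto x+e^*(x)z$, where $e^*$ counts signed crossings of $e$. Since $z$ is elliptic,
this is a transvection lying in the finitely generated abelian group
$1+\Hom(H/H_0,H_0)$. That group is normalised by $\overline M$. So the normal closure $U$
of these twists in $\overline M$ is an abelian group generated by finitely many
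transvections. We find such generators by conjugating repeatedly by generators of
$\overline M$ until the subgroup stops growing. Hence $U$ is tame, and so is
$\overline M=U\cdot\prod_v\overline M_v$. \hfill$\square$

\section{Equations with one character}\label{s:char}

In this section we prove Theorem \ref{t:char}. We begin with free groups, where we shall
need to let the character vary.

\begin{prop}\label{p:free}
Let $F$ be a non-abelian free group of finite rank and let $\E$ be a finite system over
$F$ in $k$ unknowns. Then
$$\{(\chi,\chi(g_1),\dots,\chi(g_k)):\chi\in\Hom(F,A),\ (g_1,\dots,g_k)\in\Sol(\E)\}$$
is a $D$-set in $\Hom(F,A)\times A^k$, and it can be computed from $\E$.
\end{prop}

\begin{proof}
Construct the tree of Theorem \ref{t:MR}. We define sets $X_v\subset\Hom(L_v,A)$,
beginning at the leaves. At a leaf, let $X_v$ consist of the maps $\chi\circ f$, where
$\chi\in\Hom(F,A)$ and $f:F*F(Y_v)\to F$ is an $F$-map. A homomorphism $\psi$ belongs to
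$X_v$ if and only if
$$\psi(y)\in\<\psi(c_1)\>+\dots+\<\psi(c_m)\>\quad\text{for all }y\in Y_v,$$
where $c_1,\dots,c_m$ is a basis of $F$. So $X_v$ is a $D$-set, by Lemma \ref{l:basic}. At
any other vertex put
$$X_v=\{\psi\circ\pi_w\circ\alpha : w\text{ a child of }v,\ \psi\in X_w,\ \alpha\in M_v\}.$$
The group $M_v$ acts on $\Hom(L_v,A)$ through its image in $\Aut(H_1(L_v))$. By Proposition
\ref{p:mod}, Lemma \ref{l:tame} and induction, every $X_v$ is a computable $D$-set.

By Theorem \ref{t:MR}, the set at the root consists of the maps $\chi\circ f$, where
$\chi\in\Hom(F,A)$ and $f:L_\E\to F$ is any $F$-map. Restricting $\chi\circ f$ to $F$ and
evaluating it on $x_1,\dots,x_k$ gives the set in the statement.
\end{proof}

The passage to free products is in the spirit of \cite{DL}: the boundedly many syllables
at which multiplication takes place are replaced by new letters.

\begin{prop}\label{p:prod}
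Theorem \ref{t:char} holds when $G=P_1*\dots*P_l$ with each $P_i$ free abelian of finite
rank.
\end{prop}

\begin{proof}
Let $C$ be the union of bases for the $P_i$. After adding unknowns, we may assume that each
equation in $\E$ has one of two forms: $w_1w_2w_3=1$, where each $w_a$ is an unknown or the
inverse of one; or $x=c$, with $x$ an unknown and $c\in C$. Let $r\ge2$ be at least three
times the number of equations. Let $F$ be the free group on $C$ and new letters
$z_1,\dots,z_r$.

A {\em pattern} assigns a factor $P_{i(j)}$ to each letter $z_j$. To each equation $e$ of
the first form it assigns three elements
$\zeta_{e,1},\zeta_{e,2},\zeta_{e,3}\in\{1,z_1^{\pm1},\dots,z_r^{\pm1}\}$, whose letters all
have the same factor. To each equation $e$ of the second form it assigns an element
$\zeta_e=z_j^{\pm1}$ with $c\in P_{i(j)}$. There are finitely many patterns.

A {\em specialisation} of a pattern is a homomorphism $\sigma:F\to G$ that is the identity
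on $C$, sends each $z_j$ into $P_{i(j)}$, and satisfies
$\sigma(\zeta_{e,1}\zeta_{e,2}\zeta_{e,3})=1$ or $\sigma(\zeta_e)=c$ for each equation $e$, as
appropriate. These are linear conditions on $(\sigma(z_j))\in\prod_jP_{i(j)}$. So the
characters $\phi\circ\sigma$ form a computable coset in $\Hom(F,A)$, or the empty set.

To each pattern we associate a system over $F$, with extra unknowns $y_{e,a}$. Its equations
are
$$w_a=y_{e,a}\,\zeta_{e,a}\,y_{e,a+1}^{-1}\quad(a\in\Z/3)\qquad\text{or}\qquad x=\zeta_e,$$
according to the form of $e$. Any specialisation carries solutions of this system to
solutions of $\E$. We claim that every solution of $\E$ arises in this way.

Fix a solution. For an equation $e$ of the first form, let $g_1,g_2,g_3$ be the values of
the $w_a$. Cancelling normal forms in $g_1g_2g_3=1$ gives
$g_a=h_a\,p_{e,a}\,h_{a+1}^{-1}$. Here the $p_{e,a}$ lie in a single factor and have product
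$1$, and the normal form of $g_a$ is the concatenation of those of $h_a$, $p_{e,a}$ and
$h_{a+1}^{-1}$. List the non-trivial elements $p_{e,a}$ and the constants $c$ that occur in
$\E$ as $p_1,\dots,p_{r'}$. Put $\sigma(z_j)=p_j$ for $j\le r'$ and $\sigma(z_j)=1$ for
$j>r'$.

Define $\theta(p)\in F$ for each non-trivial element $p$ of a factor as follows. If
$p=p_j^{\pm1}$ for some $j$, take the least such $j$ and put $\theta(p)=z_j^{\pm1}$. Otherwise
let $\theta(p)$ be a word in $C$ representing $p$, chosen so that
$\theta(p^{-1})=\theta(p)^{-1}$. Extend $\theta$ to $G$ syllable by syllable. Then
$\sigma\theta$ is the identity, and $\theta$ respects inversion and concatenation of normal
forms. So $\theta$ lifts our solution to a solution of the system for the pattern with
$\zeta_{e,a}=\theta(p_{e,a})$ and $\zeta_e=\theta(c)$, and $\sigma$ is a specialisation of
this pattern. The claim is proved.

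Thus $\phi(\Sol(\E))$ is obtained as follows. For each pattern, take the $D$-set of
Proposition \ref{p:free}, require $\chi$ to lie in the coset described above, and project to
the coordinates of the original unknowns. Then take the union over all patterns.
\end{proof}

\noindent{\em Proof of Theorem \ref{t:char}.} The group $\tilde G$ of Theorem
\ref{t:canon} is a free product of free abelian groups. Apply Proposition \ref{p:prod} to
the character $\phi\circ\pi$ and to each of the systems provided by that theorem. Then
$\phi(\Sol(\E))$ is a finite union of projections of the resulting $D$-sets. The last
assertion follows from Theorem \ref{t:BL}. \hfill$\square$

\begin{remark}
{\rm Divisibility cannot be omitted from Theorem \ref{t:char}. Let $F=\<a,b\>$, with
$\phi(a)=1$ and $\phi(b)=0$. The solutions of $[x,a]=[y,xb]=1$ are the pairs $x=a^n$,
$y=(a^nb)^m$, and their images form the set $\{(n,u):n\mid u\}$.}
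\end{remark}

\section{The Main Theorem}\label{s:main}

\subsection{Encoding arithmetic}

In the next two propositions $L$ is a non-trivial normal subgroup of $\G$, and $\equiv$
denotes congruence modulo $L$. The first is a variant of the arguments in \cite{BS} and
\cite{CG}.

\begin{prop}\label{p:undec}
If $\G$ is a non-abelian toral group and $\G/L$ contains $\Z^2$, then no algorithm decides
the solvability over $\G$ of finite systems of equations and congruences modulo $L$.
\end{prop}

\begin{proof}
By Lemma \ref{l:cent}(3) there are elements $a,b$ with cyclic centralisers whose images
generate a copy of $\Z^2$. They do not commute. By Lemma \ref{l:cent}(1), after replacing
$a$ by a power we may assume that $C(a^nb)$ is cyclic for every $n$. If $a$ is the $e$-th
power of a generator of $C(a)$, then $\<a\>=\{z^e:[z,a]=1\}$. So $\<a\>$ is defined by
equations with an auxiliary unknown, and likewise $\<b\>$.

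We claim that $u=nv$ if and only if there exists $y$ with
$$[y,a^nb]=1\quad\text{and}\quad y\equiv a^ub^v.$$
If $u=nv$, take $y=(a^nb)^v$. Conversely, such a $y$ satisfies $y^p=(a^nb)^q$ for some $p,q$
with $p\ne0$. Then $(pu,pv)=(qn,q)$, so $u=nv$.

Represent the integer $n$ by $a^n$, so that addition is the group operation. The case $n=1$
of the claim defines the map $a^v\mapsto b^v$, and the general case then defines
multiplication. So an algorithm as in the statement would solve Hilbert's tenth problem,
which is impossible \cite{Mat}.
\end{proof}

\begin{prop}\label{p:arith}
If $\G$ is a non-abelian limit group and $\G/L$ has an element of infinite order, then the
ring $\Z$ is interpretable with parameters in the group $\G$ with a predicate for $L$.
\end{prop}

\begin{proof}
Choose $a$ with cyclic centraliser and with infinite order modulo $L$. As before, $\<a\>$ is
definable. We claim that a non-zero integer $n$ divides $u$ if and only if
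$$\forall x\ \big(x\equiv a^n\ \rightarrow\ \exists y\ ([x,y]=1\ \wedge\ y\equiv a^u)\big).$$
If $n\mid u$, take $y=x^{u/n}$. For the converse we may assume that $|n|\ge2$. Choose $l\in L$
not commuting with $a$, and choose $m\ge2$ so that $x=l^ma^n$ has cyclic centraliser. In a
free group, an equation $l^ma^n=z^r$ with $r\ge2$ forces $[l,a]=1$ \cite{LS}, and so the same
is true in a residually free group. Hence $x$ is not a proper power and $C(x)=\<x\>$. The
element $y$ is therefore a power of $x$, and $n\mid u$.

We have interpreted $(\Z;+,1,\mid\,)$, and multiplication is definable there (compare
\cite{Ro}). Indeed, if $|n-1|>4$, then $n^2+n$ is the unique least common multiple $m$ of $n$
and $n+1$ with $n-1\mid m-2$. The other values of $n$ can be listed, and multiplication is
recovered from squaring.
\end{proof}

These propositions pass to subdirect products by means of the following lemma. We use the
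notation of Theorem \ref{t:bhms}, and write $p_i:S\to\G_i$ for the projections.

\begin{lemma}\label{l:def}
Let $S'\subset S$ have finite index, and let $L_i'$ be the intersection of its image in
$S/Z$ with $\G_i$. Then $S'\cap\ker p_i$ and $S'\cap p_i^{-1}(L_i')$ are defined in $S'$ by
finite systems of equations with auxiliary unknowns.
\end{lemma}

\begin{proof}
By Remark \ref{r:fi} and Lemma \ref{l:cent}(2), there are $u,v\in S'$ whose images in $S/Z$
are non-commuting elements of $L_i'$. Let $s\in S'$. Then $p_i(s)=1$ if and only if $p_i(s)$
commutes with $p_i(u)$ and $p_i(v)$, that is, if and only if $[s,u]$ and $[s,v]$ lie in $Z$.
Since $Z$ injects into $H_1(S,\Z)$, this says that $[s,u]=[s,v]=1$. Finally, $p_i(s)\in L_i'$
if and only if there exists $s'\in S'$ with $p_i(s^{-1}s')=1$ and $p_j(s')=1$ for all
$j\neq i$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

(1) Suppose first that $R$ is a subgroup of a product $\G_1\times\dots\times\G_n$ of limit
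groups, and that $R$ contains the kernel of each of some epimorphisms $\phi_i:\G_i\to A_i$,
where the $A_i$ are abelian of rank at most $1$. Then $R$ is the preimage of a subgroup
$\overline R\subset A_1\times\dots\times A_n$.

A system $\E$ over $R$ in $k$ unknowns projects to a system $\E_i$ over each $\G_i$. It has a
solution in $R$ if and only if
$$\phi_1(\Sol(\E_1))\times\dots\times\phi_n(\Sol(\E_n))\subset(A_1\times\dots\times A_n)^k$$
meets $\overline R^{\,k}$. By Theorem \ref{t:char} the intersection is a computable $D$-set, and
by Theorem \ref{t:BL} we can decide whether it is empty. So the Diophantine problem is
solvable in $R$. This proves the second sentence of (1).

Now assume only that $h(S)\le1$. Since $Z$ injects into $H_1(S,\Z)/{\rm torsion}$, there is a
homomorphism from $S$ to a free abelian group that maps $Z$ isomorphically onto a subgroup of
finite index. Let $S'$ be its kernel. Then $Z\times S'$ has finite index in $S$, and $S'$
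embeds with finite index in $S/Z$. In the notation of Remark \ref{r:fi}, each $\G_i'/L_i'$ is
virtually cyclic. Choose subgroups $\G_i''\supset L_i'$ of finite index in $\G_i'$ with
$\G_i''/L_i'$ cyclic. The group $R=S'\cap(\G_1''\times\dots\times\G_n'')$ contains each $L_i'$,
so it is of the kind just considered. Thus $Z\times R$ has finite index in $S$ and has a
solvable Diophantine problem.

\medskip\noindent
(2) Let $S'\subset S$ have finite index. By Remark \ref{r:fi}, one of the groups
$p_i(S')/L_i'$ is virtually nilpotent of Hirsch length at least $2$, and so contains $\Z^2$. By
Lemma \ref{l:def}, any finite system of equations and congruences modulo $L_i'$ over $p_i(S')$
can be translated effectively into a finite system of equations over $S'$ that is solvable
exactly when the original one is. Now apply Proposition \ref{p:undec}. \hfill$\square$

\subsection{Proofs of Theorem \ref{t:theory} and Corollary \ref{c:ab}}

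If $h(S)\ge1$ and $S'\subset S$ has finite index, then some $p_i(S')/L_i'$ has an element of
infinite order. By Lemma \ref{l:def} and Proposition \ref{p:arith}, $S'$ interprets the ring
$\Z$ with parameters. Any structure with this property has an undecidable and unstable theory.

Let $S$ be a finitely presented subgroup of a product of $n$ elementarily free groups. If $S$ is
of type $\FP_n(\Q)$, then by \cite{BH} it is virtually a direct product of finitely generated
subgroups of elementarily free groups. These are torsion-free and hyperbolic, hence stable
\cite{S8}, and a finite direct product of stable groups is stable. If $S$ is not of type
$\FP_n(\Q)$, then it is not virtually a direct product of limit groups, since these are of type
$\FP_\infty$. So $h(S)\ge1$, and no subgroup of finite index is stable. This proves Theorem
\ref{t:theory}.

For Corollary \ref{c:ab}, apply Theorem \ref{t:char} to the abelianisation map if $b_1(G)\le1$,
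and apply Proposition \ref{p:undec} with $L=[G,G]$ if $b_1(G)\ge2$. \hfill$\square$

\begin{remark}\label{r:limits}
{\rm We do not know whether the Diophantine problem is solvable in $S$ itself whenever
$h(S)=1$. If $Q_i$ is virtually cyclic but not abelian, one has to keep track of homomorphisms
to non-abelian finite groups. The planar groups are then replaced by subgroups of finite index
in $\SL_2(\Z)$ that need not be congruence subgroups, and Lemma \ref{l:basic} no longer applies.
We also do not know whether inequations can be added to Theorem \ref{t:char}.}
\end{remark}

\end{document}
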